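\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\Se{\mathfrak{Sets}}
\def\Arc{\mathfrak{Arc}}
\def\lbt{{\tilde\Lambda}}
\def\lbto{{\tilde\Lambda^{\rm op}}}
\def\epi{{(\tilde\Lambda^{\rm op})^\wedge}}

\begin{document}

\title{Filtering Colimits and the Points of the Epicyclic Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Connes and Consani which identifies the points of the epicyclic topos with the archimedean semimodules over algebraic extensions of $\Z_{\max}$, and their morphisms with projective classes of semilinear maps. The main observation is that, after a cofinal change of its index category, every filtering diagram of projective classes lifts to a diagram of semilinear maps. Its colimit is then computed on the underlying sets, and yields the semifield and the semimodule at once.
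\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Goodwillie's epicyclic category $\lbt$ enlarges the cyclic category by the morphisms which account for the $\lambda$-operations in cyclic homology. The covariant functors $\lbt\longrightarrow\Se$ form the epicyclic topos $\epi$. In \cite{CCproj}, Connes and Consani realized $\lbt$ as a category of projective spaces over the semifield $\F=\Z_{\max}$, and in \cite{CC} they showed that the same geometry describes all the points of this topos. The purpose of this article is to give a short and elementary proof of their result (cf.~Theorem \ref{main}).

\begin{theorem}[Connes--Consani]
Let $\cP$ be the category of pairs $(K,E)$ formed by an algebraic extension $K$ of $\F$ and an archimedean $K$-semimodule $E$, a morphism being an injective homomorphism of semifields together with a projective class of semilinear maps. Then $\cP$ is equivalent to the category of points of $\epi$.
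\end{theorem}

A point of $\epi$ is a formal filtering colimit of objects of $\lbt$, and $\lbt$ is a full subcategory of $\cP$. One would therefore like to obtain $(K,E)$ by taking this colimit in $\cP$. The obstacle, noted in the introduction of \cite{CC}, is that the transition maps are only defined up to scalars, so that the semimodules do not form a diagram of sets. The proof in \cite{CC} goes around it by means of oriented groupoids. It recovers $K$ from the classification of the points of the topos $\widehat{{\mathbb N}^\times}$, recovers intervals of $E$ from that of the points of the simplicial topos, and assembles these intervals by barycentric subdivision. A second approach, due to Caramello and Wentzlaff \cite{CW}, also works with oriented groupoids. It applies the general results of \cite{Caramello} on theories of presheaf type to axiomatize a geometric theory classified by $\epi$. This also describes the points with values in other topoi, which are not considered here.

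We remove the obstacle directly. A projective class has exactly one representative which makes a given projectively commutative triangle commute (Lemma \ref{lemlift}). Consequently, a diagram in $\cP$ whose index category has an initial object lifts to a diagram of semilinear maps. Now any filtering category $I$ may be replaced, without changing colimits, by the category $o/I$ of arrows issuing from one of its objects, and $o/I$ has an initial object. The pair $(K,E)$ is then a colimit of sets. Neither groupoids, nor subdivisions, nor the points of an auxiliary topos are needed. The only results we quote are the description of the points of a presheaf topos by flat functors and the invariance of colimits under cofinal functors.

Several of the ingredients are known. Lemma \ref{lemlift} is the familiar normalization of a lift to a universal cover by a base point; a base point is also chosen in \cite[\S3.3]{CC}, in order to cut out an interval. Lemma \ref{lemfinite} is essentially contained in \cite[Lemma 3.2]{CC} and its proof, and we prove it again. The concluding argument of \S\ref{sectproof} is the usual way of recognizing a category of ind-objects \cite[Exp.~I, \S8]{AGV}. It is used in \cite[Lemma 1.3]{CY} for cyclically ordered sets and their embeddings, where the colimits are simply unions. Our contribution is Proposition \ref{propmain}, which makes this argument available for projective classes.

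In Section \ref{sectpairs} we translate the definition of $\cP$ in terms of ordered sets and prove the two lemmas. In Section \ref{sectpoints} we compute the filtering colimits in $\cP$ and deduce the Theorem. The same proof determines the points of the cyclic topos (\S\ref{sectcyclic}).

\section{The epicyclic category and the archimedean pairs}\label{sectpairs}

\subsection{Generalities on archimedean pairs}

We first fix the meaning of the terms in the Theorem, following \cite[\S3]{CC} and \cite[\S3]{CCproj}. For a totally ordered abelian group $H$, let $H_{\max}$ be the semifield $H\cup\{-\infty\}$ with $\max$ as addition and $+$ as multiplication. The algebraic extensions of $\F$ are the semifields lying between $\F$ and $\Q_{\max}$, that is, the $H_{\max}$ with $\Z\subset H\subset\Q$.

Up to isomorphism, these groups $H$ are the non-zero totally ordered abelian groups which are \emph{locally cyclic}, meaning that each finite subset lies in a cyclic subgroup. Indeed, subgroups of $\Q$ are locally cyclic. Conversely, fix $e>0$ in such a group. Each element $h$ satisfies $qh=pe$ for some integers $p$ and $q>0$, and $h\mapsto p/q$ is an embedding of ordered groups into $\Q$ which sends $e$ to $1$.

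\begin{defn}
An \emph{archimedean pair} $A=(H,X)$ consists of a non-zero, locally cyclic, totally ordered abelian group $H$ and a non-empty totally ordered set $X$, on which $H$ acts by order automorphisms $x\mapsto x+h$ in such a way that
\begin{gather}
h>0\implies x+h>x\qquad \forall x\in X,\ h\in H,\label{pos}\\
\forall x,y\in X\quad \exists h\in H:\quad y<x+h.\label{arch}
\end{gather}
A \emph{map} $f:(H,X)\to(H',X')$ is a non-decreasing function $f:X\to X'$ together with a strictly increasing homomorphism $\sigma_f:H\to H'$ such that $f(x+h)=f(x)+\sigma_f(h)$ for all $x,h$. We write $\cS$ for the category of archimedean pairs and maps.
\end{defn}

By \eqref{pos}, $x+h$ is a strictly increasing function of $h$. In particular the action is free. For $a\in H'$, let $f+a$ be the map $x\mapsto f(x)+a$, with the same homomorphism $\sigma_f$. The \emph{projective class} of $f$ is $[f]:=\{f+a\mid a\in H'\}$. Projective classes can be composed, since
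\begin{equation}\label{comp}
(g+b)\circ(f+a)=g\circ f+\sigma_g(a)+b.
\end{equation}

The archimedean semimodules over $K=H_{\max}$ are the sets $E=X\cup\{-\infty\}$, with $\max$ as addition, where $(H,X)$ is an archimedean pair. As always in projective geometry, $E$ is non-zero, and semilinear maps are required to send non-zero elements to non-zero elements. A function between totally ordered sets preserves $\max$ exactly when it is non-decreasing. Thus, once the zero elements $-\infty$ are deleted, an injective homomorphism of semifields (not required to fix $\F$) with a semilinear map is the same thing as a map of pairs, and multiplication by a non-zero scalar is the operation $f\mapsto f+a$. From now on we therefore regard \emph{$\cP$ as the category of archimedean pairs and projective classes}.

\subsection{The representatives of a projective class}

\begin{lem}\label{lemlift}
Let $u:A\to B$ and $v:A\to C$ be maps, and let $\phi:B\to C$ be a projective class such that $\phi\circ[u]=[v]$. Then there is a unique $f\in\phi$ such that $f\circ u=v$.
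\end{lem}

\begin{proof}
Choose $g\in\phi$. The elements of $\phi$ are the maps $g+a$, and $(g+a)\circ u=g\circ u+a$ by \eqref{comp}. By hypothesis this equals $v$ for some $a$. Evaluating at one point shows that $a$ is unique, because the action is free.
\end{proof}

\subsection{The epicyclic category in terms of archimedean pairs}

For $n\geq0$, let $\underline n$ be the archimedean pair $((n+1)\Z,\Z)$, with the action given by addition. The \emph{epicyclic category} $\lbt$ is the full subcategory of $\cP$ on these objects. Explicitly, a morphism $\underline n\to\underline m$ is a non-decreasing function $f:\Z\to\Z$ satisfying $f(x+n+1)=f(x)+k(m+1)$ for some fixed integer $k>0$, taken modulo the addition of multiples of $m+1$. This is the definition of \cite[Appendix B]{CC}; it is compared with the presentation by generators and relations in \cite[Proposition 2.8]{CCproj}.

\begin{lem}\label{lemfinite}
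Let $A=(H,X)$ be an archimedean pair.

$(i)$ The assignment $f\mapsto(\sigma_f(n+1);f(0),\dots,f(n))$ is a bijection, natural in $A$, from $\Hom_\cS(\underline n,A)$ to
\[
T_n(A):=\{(h;x_0,\dots,x_n)\in H\times X^{n+1}\mid h>0,\ \ x_0\leq\dots\leq x_n\leq x_0+h\}.
\]
Hence $\Hom_\cP(\underline n,A)=T_n(A)/H$, where $H$ translates the $x_r$ simultaneously.

$(ii)$ The pair $A$ is a directed union of subpairs, each isomorphic in $\cS$ to some $\underline n$.
\end{lem}

\begin{proof}
$(i)$ The inverse sends a tuple to the map defined by $\sigma_f(n+1)=h$ and
\begin{equation}\label{extend}
f(r+q(n+1))=x_r+qh,\qquad 0\leq r\leq n,\quad q\in\Z.
\end{equation}

$(ii)$ Consider the subpairs $(\Z h,S+\Z h)$, where $h>0$ and $S\subset X$ is finite and non-empty. Since $H$ is locally cyclic, they form a directed family with union $A$. Fix one of them and choose $x_0\in S$. As $H$ embeds in $\Q$, each of its elements is bounded by a multiple of $h$. So \eqref{arch}, applied to $(x_0,y)$ and to $(y,x_0)$, shows that every $y\in X$ lies in exactly one of the intervals $[x_0+qh,\,x_0+(q+1)h)$, $q\in\Z$. Each orbit of $\Z h$ thus meets $[x_0,x_0+h)$ exactly once, and $S+\Z h$ meets it in a finite set $x_0<\dots<x_n$. Formula \eqref{extend} then defines an increasing bijection $\Z\to S+\Z h$, and hence an isomorphism of $\underline n$ with $(\Z h,S+\Z h)$.
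\end{proof}

\section[Points of the epicyclic topos]{Points of $\epi$ and filtering colimits of archimedean pairs}\label{sectpoints}

We call a small category \emph{filtering} if each finite diagram in it, including the empty one, admits a cocone. Let $\cC$ be a small category. A functor $\cC^{\rm op}\longrightarrow\Se$ is \emph{flat} if it is a filtering colimit of representable functors $\Hom_\cC(-,c)$. We use the following classical fact: the category of points of the topos of covariant functors $\cC\longrightarrow\Se$ is equivalent to the category of flat functors $\cC^{\rm op}\longrightarrow\Se$ and natural transformations. See \cite[VII.5, Theorem 2 and VII.6, Theorem 3]{MM}, and \cite[Exp.~I, \S8.3]{AGV} for this form of the definition of flatness.

To an archimedean pair $A$ we associate the functor
\[
N(A):\lbto\longrightarrow\Se,\qquad N(A)(\underline n):=\Hom_\cP(\underline n,A).
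\]
By Lemma \ref{lemfinite}$(i)$, it coincides with the functor constructed in \cite[\S3.1]{CC}. The Theorem of the introduction takes the following precise form.

\begin{thm}\label{main}
The functor $N$ is an equivalence of $\cP$ with the category of flat functors $\lbto\longrightarrow\Se$, and hence with the category of points of $\epi$.
\end{thm}

We compute filtering colimits first in $\cS$ (\S\ref{sectS}) and then in $\cP$ (\S\ref{sectP}). The theorem follows by Yoneda's lemma (\S\ref{sectproof}). Colimits of set-valued functors are always taken pointwise.

\subsection{The colimit of a diagram of maps}\label{sectS}

\begin{lem}\label{lemcolim}
Let $A_i=(H_i,X_i)$, $i\in I$, be a filtering diagram in $\cS$. The sets $H=\varinjlim H_i$ and $X=\varinjlim X_i$ form an archimedean pair $A$, which is the colimit of the diagram in $\cS$. Moreover the canonical morphism $\varinjlim N(A_i)\to N(A)$ is an isomorphism.
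\end{lem}

\begin{proof}
The group $H$ acts on the non-empty set $X$. In $H$ and in $X$, declare that $s\leq t$ when this inequality holds for some representatives at a common stage $i$. The transition maps preserve $+$ and $\leq$, so the usual description of filtering colimits of sets gives:
\begin{itemize}
\item[$(*)$] Finitely many elements of $H$ and $X$ can be represented at a common stage $i$. Any finite set of equalities and weak inequalities between their sums which holds in the colimit holds for the images of these representatives under some arrow $i\to j$.
\end{itemize}
It follows that $H$ is a totally ordered abelian group acting by order automorphisms on the totally ordered set $X$, since each axiom can be checked at one stage. For example, if $x\leq y$ and $y\leq x$, both relations hold at some stage, whence $x=y$.

The homomorphisms $H_i\to H$ are injective, because the transition homomorphisms are. Thus $H$ is the directed union of the ordered subgroups $H_i$, and is non-zero and locally cyclic. If $x+h\leq x$, this relation holds at some stage, so that $h\leq0$; this proves \eqref{pos}. Given $x,y\in X$, condition \eqref{arch} at a common stage gives $y\leq x+h$ for some $h$, and the inequality becomes strict when $h$ is increased. Hence $A$ is an archimedean pair.

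A compatible family of maps $A_i\to(H',X')$ induces unique functions $H\to H'$ and $X\to X'$. They preserve $+$ and $\leq$, and the first is injective since it is injective on each $H_i$. So $A$ is the colimit in $\cS$.

Finally, by $(*)$, every tuple in $T_n(A)$ comes from some $T_n(A_i)$, and two tuples of $T_n(A_i)$ whose images in $T_n(A)$ differ by a translation already do so in some $T_n(A_j)$. Thus $\varinjlim\,(T_n(A_i)/H_i)=T_n(A)/H$, which by Lemma \ref{lemfinite}$(i)$ is the last assertion.
\end{proof}

\subsection{The colimit of a diagram of projective classes}\label{sectP}

\begin{prop}\label{propmain}
$(i)$ The functor $\cS\longrightarrow\cP$, $f\mapsto[f]$, preserves filtering colimits.

$(ii)$ Every filtering diagram in $\cP$ has a colimit, and $N$ preserves this colimit.
\end{prop}

\begin{proof}
Let $I$ be the index category. Choose an object $o$ of $I$, and let $o/I$ be the category whose objects are the arrows $o\to i$ and whose morphisms are the commutative triangles. It has the initial object ${\rm id}_o$. It is filtering: a finite diagram in $o/I$ is a finite diagram in $I$ with one more vertex $o$, and the latter has a cocone. For the same reason, for each fixed $i$, the category of diagrams $i\to j\leftarrow o$ is filtering, hence non-empty and connected. This says that the projection $o/I\to I$ is cofinal, so that composing a diagram with it changes neither the existence nor the value of its colimit, in any category \cite[IX.3]{ML}. In both statements we may therefore assume that \emph{$I$ has an initial object $0$}.

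$(i)$ Let $(A_i,f_\alpha)$ be a diagram in $\cS$ with colimit $c_i:A_i\to A$, and denote by $u_i:A_0\to A_i$ its transition maps from $A_0$. Let $\phi_i:A_i\to B$ be a cocone in $\cP$, and fix $v\in\phi_0$. By Lemma \ref{lemlift} there is, for each $i$, a unique map $g_i$ such that
\begin{equation}\label{normal}
g_i\in\phi_i,\qquad g_i\circ u_i=v.
\end{equation}
For $\alpha:i\to j$, the map $g_j\circ f_\alpha$ also satisfies \eqref{normal}, so it equals $g_i$. The $g_i$ thus induce a map $g:A\to B$, and $[g]\circ[c_i]=\phi_i$ for all $i$. Let $\psi:A\to B$ be any class with this property. By Lemma \ref{lemlift} it contains a map $g'$ with $g'\circ c_0=v$. Then $g'\circ c_i$ satisfies \eqref{normal}, so that $g'\circ c_i=g_i$ for all $i$. Hence $g'=g$ and $\psi=[g]$.

$(ii)$ Let $(A_i,\phi_\alpha)$ be a diagram in $\cP$. For each $i$, choose a representative $u_i:A_0\to A_i$ of the class attached to the unique arrow $0\to i$. For $\alpha:i\to j$ one has $\phi_\alpha\circ[u_i]=[u_j]$, so Lemma \ref{lemlift} gives a unique map $f_\alpha$ such that
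\[
f_\alpha\in\phi_\alpha,\qquad f_\alpha\circ u_i=u_j.
\]
Uniqueness forces $f_{\rm id}={\rm id}$ and $f_{\beta\alpha}=f_\beta\circ f_\alpha$. Thus $(A_i,f_\alpha)$ is a diagram in $\cS$ which lifts the given one. By Lemma \ref{lemcolim} it has a colimit $A$ with $N(A)=\varinjlim N(A_i)$, and by $(i)$, $A$ is the colimit in $\cP$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sectproof}

Since $\lbt$ is a full subcategory of $\cP$, the functors $N(\underline n)$ are the representable functors. Let $A$ be an archimedean pair, and write it as a directed union of subpairs $A_i\simeq\underline{n_i}$ by Lemma \ref{lemfinite}$(ii)$. By Lemma \ref{lemcolim} and Proposition \ref{propmain}$(i)$, one has $A=\varinjlim A_i$ in $\cP$ and $N(A)=\varinjlim N(A_i)$. In particular $N(A)$ is flat. For any pair $B$, Yoneda's lemma gives the middle bijection in
\[
\Hom_\cP(A,B)=\varprojlim\Hom_\cP(A_i,B)=\varprojlim\Hom(N(A_i),N(B))=\Hom(N(A),N(B)).
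\]
The composite is $\phi\mapsto N(\phi)$, so $N$ is fully faithful.

Let now $F$ be a flat functor, so that $F\simeq\varinjlim N(\underline{m_i})$ for a filtering diagram $(\underline{m_i})$ in $\lbt$. By Proposition \ref{propmain}$(ii)$ this diagram has a colimit $A$ in $\cP$, and $F\simeq N(A)$. Hence $N$ is an equivalence onto the category of flat functors.\qed

\begin{rem}
The passage from $I$ to $o/I$ cannot be omitted in the proof of Proposition \ref{propmain}$(ii)$. The class $\tau$ of $x\mapsto x+1$ is an automorphism of order two of $\underline1$, while its representatives $x\mapsto x+1+2q$ all have infinite order. For any pair $A=(H,X)$, $x_0\in X$ and $h>0$, the class of the map $\underline1\to A$, $k\mapsto x_0+kh$, is fixed by $\tau$. So $\tau$ occurs as an automorphism of order two in the category of elements of $N(A)$, and the canonical diagram presenting a point never lifts to $\cS$.
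\end{rem}

\subsection{The points of the cyclic topos}\label{sectcyclic}

The category $\Arc$ of archimedean sets is equivalent to the subcategory of $\cP$ formed by the pairs with $H\simeq\Z$ and the classes $[f]$ with $\sigma_f$ bijective. The cyclic category $\Lambda$ is its full subcategory on the objects $\underline n$. We recover the following result, which is deduced in \cite{topos} from the work of Moerdijk \cite{Moerdijk}.

\begin{cor}
The category of points of the topos of covariant functors $\Lambda\longrightarrow\Se$ is equivalent to $\Arc$.
\end{cor}

\begin{proof}
Restrict throughout to pairs with $H\simeq\Z$ and to maps with $\sigma_f$ bijective. Lemma \ref{lemlift} is unchanged, since $\sigma_f$ depends only on $[f]$. In both parts of Lemma \ref{lemfinite}, take for $h$ the positive generator of $H$. In Lemma \ref{lemcolim} the homomorphisms $H_i\to H$ are now bijective, so the colimit and the maps induced on it satisfy the restriction. The arguments of \S\S\ref{sectP}--\ref{sectproof} then apply word for word.
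\end{proof}

\end{document}
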